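# Determining the direction of symmetry breaking in sparse Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of Boolean threshold units with bi-directional links can be biased even when every coupling is as likely to be positive as negative. Torrisi, Kühn and Annibale found numerically that symmetric couplings favour the active state and antisymmetric couplings the inactive one. They derived this for isolated pairs of nodes and expected it to hold in general. We study the question rigorously. For symmetric couplings we prove the bias at every node and every temperature on all bipartite networks, and in the large-system dynamics of sparse random graphs. For antisymmetric couplings we prove it at every temperature for a family of fat-tailed ensembles, including the one in which it was observed, and at high temperature for much wider classes. We then show that both halves of the general expectation are false: there is an antisymmetric tree biased towards activity, and a symmetric network biased towards inactivity. The law that does hold in general concerns the mean local field, which has the expected sign on every graph and at every temperature.

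## 1. Introduction

Noisy threshold units on a sparse graph are a standard model of gene regulation and of neural activity. When links are unidirectional, the dynamic cavity method gives closed equations for the activation probabilities [1], which can be evaluated efficiently even for fat-tailed degree distributions [2]. Bi-directional links are harder to treat, because each node then interacts with its own past. Stationary states have been computed with the one-time approximation [1, 3] and, more recently, with matrix product approximations [4, 5]. These methods give numerical values for one network or ensemble at a time.

Torrisi, Kühn and Annibale [3] reported a striking effect of bi-directional links in models of $\{0,1\}$ variables. With zero thresholds and couplings of random sign, the mean activation was above $1/2$ for symmetric couplings and below $1/2$ for antisymmetric ones. They computed the effect for isolated dimers and suggested that it extends to generic networks.

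The symmetric effect was later seen in numerical solutions of the equilibrium cavity equations [6]. It is also known in fully connected lattice gases, from replica-type and numerical calculations [7, 8]. To our knowledge, neither effect has been proved for sparse networks beyond dimers. The antisymmetric case has the further difficulty that the stationary distribution is unknown.

In this paper we replace the dimer calculation by inequalities that involve no closure approximation. For symmetric couplings they hold at all temperatures and do not assume replica symmetry. For antisymmetric couplings they follow from exact identities of the non-equilibrium stationary state and from a bound on the response of a node to itself.

In addition, we construct networks in which the bias is reversed. They show that restrictions of the kind we impose are necessary for statements about the activation. No restriction is needed for the local fields.

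Section 2 defines the model. Section 3 treats node activation for symmetric couplings, Sec. 4 the local fields, and Sec. 5 node activation for antisymmetric couplings. Section 6 presents the two networks with reversed bias, and Sec. 7 collects the results and the remaining questions. Two appendices contain the calculations for Sec. 6.

## 2. Linear threshold model with bi-directional links

Consider a simple graph with $N$ nodes and at least one link. Node $i$ has neighbours $\partial_i$ and degree $k_i$. The states $n_i\in\{0,1\}$ are updated in parallel according to

$$
n_i(t+1)=\Theta\big(h_i(\mathbf n(t))-z_i(t)\big),\qquad h_i(\mathbf n)=\sum_{j\in\partial_i}J_{ij}n_j. \tag{1}
$$

The noise terms are independent, with distribution function $\Phi(x)=1/(1+e^{-\beta x})$ and $T=1/\beta>0$. The transition probability is therefore

$$
W(\mathbf n'|\mathbf n)=\frac{e^{\beta\,\mathbf n'\cdot \mathbf J\mathbf n}}{\prod_i\big(1+e^{\beta h_i(\mathbf n)}\big)}. \tag{2}
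$$

It is positive, so the dynamics converges to a unique stationary distribution $\pi$.

We write $J_{ij}=\epsilon_{ij}w_{ij}$, with fixed weights $w_{ij}=w_{ji}>0$. The signs are uniform and independent from link to link, with $\epsilon_{ji}=\epsilon_{ij}$ in a *symmetric* network and $\epsilon_{ji}=-\epsilon_{ij}$ in an *antisymmetric* one. Independent couplings with any even distributions reduce to this setting by conditioning on their magnitudes. The $\pm J$ model of Ref. [3] has $w_{ij}=J$.

We use $\mathbb E$ for the average over the dynamics, an overline for the average over the signs, and $\langle\cdot\rangle$ for the average over sites. The activation probability is $P_i(t)=\mathbb E\,n_i(t)$, with stationary value $P_i$. We also set $m_i=2P_i-1$, and call $H_i=\sum_jJ_{ij}P_j$ the mean local field. The expectation of Ref. [3] is that $\overline{\langle P\rangle}>1/2$ for symmetric networks and $\overline{\langle P\rangle}<1/2$ for antisymmetric ones.

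**Gauge representation on forests.** On a graph without loops, the signs can be moved to the nodes by a gauge transformation, as is customary for spin glasses [9]. Put $\chi_j=1$ in the symmetric case. In the antisymmetric case let $\chi_j=\pm1$ take opposite values on adjacent nodes. If the $\xi_j$ are independent uniform signs, then $\epsilon_{jl}=\chi_j\xi_j\xi_l$ has the required distribution.

Define $x_j=\xi_jn_j$ and the offset $\omega_j=(\xi_j-1)/2\in\{0,-1\}$. Since the noise is symmetric, it can absorb a factor $\xi_j$, and Eq. (1) becomes

$$
x_j(t)=y_j(t)+\omega_j,\qquad y_j(t+1)=\Theta\big(u_j(t)-z_j(t)\big),\qquad u_j=\chi_j\sum_lw_{jl}x_l. \tag{3}
$$

Here $n_j=y_j$ if $\xi_j=1$, and $n_j=1-y_j$ otherwise. Let the superscripts $\pm$ denote two systems that differ only in $\xi_i=\pm1$. Then

$$
\overline{P_i(t)}-\tfrac12=\tfrac12\,\overline{\mathbb E\,[y_i^+(t)-y_i^-(t)]}. \tag{4}
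$$

The bias of a node is thus its response to a shift of its own output.

## 3. Node activation in symmetric networks

### 3.1 Trees and random graphs

Consider a symmetric forest, with any initial condition that is independent of the signs. Let $b_i$ be the number of nodes within distance three of $i$, including $i$. We show that, for every neighbour $j$ of $i$ and every $t\ge3$,

$$
\overline{P_i(t)}\;\ge\;\tfrac12+4^{-b_i}\tanh^2(\beta w_{ij}/2). \tag{5}
$$

The bound is uniform in $t$ and $N$, and does not vanish as $T\to0$.

Run the two systems of Eq. (4) with the same $\mathbf n(0)$ and the same noise. We have $\mathbf x^+(0)\ge\mathbf x^-(0)$, and Eq. (3) preserves this order when $\chi_j=1$. Hence $y_i^+(t)\ge y_i^-(t)$ and $x_i^+(t)\ge x_i^-(t)+1$ for all $t\ge1$. In particular $P_i^+(t)+P_i^-(t)\ge1$, so the distribution of $P_i(t)$ stochastically dominates that of $1-P_i(t)$.

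It remains to exhibit an event on which $y_i^+(t)>y_i^-(t)$. Let $N_r$ count the nodes at distance $r$ from $i$, and impose the following conditions in turn.

1. Take $\xi=-1$ at distances one and three, and $\xi=1$ at distance two. This has probability $2^{-N_1-N_2-N_3}$. Nodes $l$ at distance two then always have $u_l\le0$.
2. Require $z_l(t-3)>0$ for these nodes, which has probability $2^{-N_2}$. Then $x_l^\pm(t-2)=0$.
3. Require $z_{j'}(t-2)<0$ for all $j'\in\partial_i\setminus j$, which has probability $2^{1-N_1}$. As $u_{j'}^+(t-2)\ge0$, this gives $x^+_{j'}(t-1)=0$.
4. Require $z_j(t-2)$ to lie between the two values $u_j^\pm(t-2)=w_{ij}x_i^\pm(t-2)$. This interval contains $[0,w_{ij}]$ or $[-w_{ij},0]$, so the conditional probability is at least $\frac12\tanh(\beta w_{ij}/2)$.

Now $u_i^+(t-1)=0$ and $u_i^-(t-1)\le-w_{ij}$. The two values of $y_i(t)$ therefore differ with conditional probability at least $\frac12\tanh(\beta w_{ij}/2)$. Multiplying these factors and using Eq. (4) gives Eq. (5).

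The probability $P_i(t)$ depends only on the graph within distance $t$ of $i$. In a configuration model with finite, non-zero mean degree, this neighbourhood converges in distribution to a finite random tree as $N\to\infty$ [10]. For $\pm J$ couplings, averaging also over the graph, we obtain

$$
\liminf_{N\to\infty}\overline{\langle P(t)\rangle}\;\ge\;\tfrac12+c_0\tanh^2(\beta J/2)\qquad\text{for all } t\ge3, \tag{6}
$$

where $c_0>0$ depends only on the degree distribution. This covers the long-time behaviour when $N\to\infty$ is taken first, as in the dynamic cavity method. Without a giant component, almost all nodes lie in finite trees, and the bound also holds when $t\to\infty$ is taken first.

### 3.2 Bipartite networks

For symmetric couplings, two successive stationary states have the joint distribution [6, 11]

$$
\pi(\mathbf n)W(\mathbf n'|\mathbf n)\propto e^{\beta\mathcal H},\qquad \mathcal H=\sum_{\text{links }ij}J_{ij}(n_in_j'+n_i'n_j). \tag{7}
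$$

On a bipartite graph this factorises into two copies of the Gibbs measure with weight $\exp(\beta\sum_{\text{links}}J_{ij}n_in_j)$. Let $\mathbb E^{(i)}$ be the Gibbs average with node $i$ removed. Then

$$
\frac{P_i}{1-P_i}=\mathbb E^{(i)}e^{\beta h_i}.
$$

Reversing all couplings at $i$ preserves $\mathbb E^{(i)}$ and changes the sign of $h_i$. If $\tilde P_i$ is the activation after the reversal, the Cauchy–Schwarz inequality gives

$$
\frac{P_i}{1-P_i}\,\frac{\tilde P_i}{1-\tilde P_i}=\mathbb E^{(i)}e^{\beta h_i}\;\mathbb E^{(i)}e^{-\beta h_i}>1 .
$$

The inequality is strict because $h_i$ is not constant when $k_i\ge1$. It is equivalent to $P_i+\tilde P_i>1$, and the two sign configurations are equally likely. Hence, on every bipartite graph and at every temperature,

$$
\overline{P_i}>\tfrac12\qquad\text{whenever } k_i\ge1. \tag{8}
$$

This includes hypercubic lattices with free boundaries in any dimension.

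## 4. Local fields on arbitrary networks

The quantity $\beta h_i$ is the logarithm of the odds that node $i$ becomes active. We now show that its average has the expected sign for all graphs, weights and temperatures.

**Symmetric network.** Fix a link $ij$, and let $U=n_i+n_i'+n_j+n_j'$ and $V=n_in_j'+n_i'n_j$. From Eq. (7),

$$
\frac{\partial(P_i+P_j)}{\partial J_{ij}}=\frac\beta2\,\mathrm{Cov}(U,V).
$$

We have $V=0$ for $U\le1$, $V\in\{0,1\}$ for $U=2$, $V=1$ for $U=3$ and $V=2$ for $U=4$. Two independent copies therefore satisfy $(U-\tilde U)(V-\tilde V)\ge0$, with strict inequality with positive probability. So the covariance is positive, and $P_i+P_j$ increases strictly with $J_{ij}$.

We now pair the two signs of $J_{ij}$, a device familiar from correlation inequalities for spin glasses [12]. It gives $\overline{J_{ij}(P_i+P_j)}>0$. Since $\sum_iH_i=\sum_{\text{links}}J_{ij}(P_i+P_j)$, we conclude that

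$$
\overline{\langle H\rangle}>0. \tag{9}
$$

**Antisymmetric network.** Deterministic antisymmetric networks of spins have cycles of length four, in which the state is reversed every two steps [13]. This suggests comparing the dynamics with its time reversal combined with $\mathbf n\to\mathbf 1-\mathbf n$. For successive stationary states $\mathbf n,\mathbf n'$, define the relative entropy

$$
D=\mathbb E\ln\frac{\pi(\mathbf n)\,W(\mathbf n'|\mathbf n)}{\pi(\mathbf n')\,W(\mathbf 1-\mathbf n|\mathbf n')}.
$$

The two states have the same distribution, so the terms containing $\pi$ cancel, as do the denominators from Eq. (2). Antisymmetry gives $\mathbf n'\cdot\mathbf J\mathbf n+\mathbf n\cdot\mathbf J\mathbf n'=0$. What remains is

$$
D=\beta\,\mathbb E\big[\mathbf n'\cdot\mathbf J\mathbf n-(\mathbf 1-\mathbf n)\cdot\mathbf J\mathbf n'\big]=-\beta\sum_iH_i. \tag{10}
$$

Given $\mathbf n'$, the reference distribution of $\mathbf n$ is a product measure in which $n_i=1$ has probability $1-\Phi(h_i(\mathbf n'))$. A relative entropy with respect to a product measure is at least the sum of the single-site relative entropies. These are jointly convex, so we may average both of their arguments over $\mathbf n'$. The averages are $P_i$ and $1-P_i$. Thus, for *every* antisymmetric matrix,

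$$
\beta\sum_iH_i\;\le\;-\sum_i(2P_i-1)\ln\frac{P_i}{1-P_i}\;\le\;-2\sum_im_i^2. \tag{11}
$$

With probability $2^{1-k_i}$ all couplings into $i$ have the same sign. In that case $|m_i|\ge P_j\tanh(\beta w_{ij}/2)$ for each neighbour $j$, which implies $m_i^2+m_j^2\ge\frac15\tanh^2(\beta w_{ij}/2)$. Hence $\overline{\langle H\rangle}<0$. Summing over disjoint links shows that the effect is extensive in sparse $\pm J$ random graphs.

## 5. Node activation in antisymmetric networks

### 5.1 Networks with fat-tailed degree distribution

Consider antisymmetric $\pm J$ couplings on any graph. Let $\tau_\nu=\tanh(\nu\beta J/2)$ and $\tau=\tau_1$, and let $\ell_i$ be the number of neighbours of $i$ that have degree one. We derive two bounds on the stationary state, both valid at every temperature:

$$
2\overline{\langle P\rangle}-1\le-\tau^2\left[\Big\langle\frac{\ell}{4+\ell}\Big\rangle-\frac{\langle k(k-1)\rangle}{16}\right], \tag{12}
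$$

$$
2\overline{\langle P\rangle}-1\le-\frac{\tau^2}{4}\Big[\langle k\rangle-5\langle k^2\tau_k\rangle\Big]. \tag{13}
$$

**A sum rule.** Put $\nu_i=h_i/J$, $\rho_\nu=\nu\tau-\tau_\nu$ and $A=\tau\mathbf J/(2J)$. Stationarity gives $m_i=\mathbb E\,\tau_{\nu_i}$, which we rewrite as

$$
\mathbf m=A(\mathbf 1+\mathbf m)+\mathbf r,\qquad r_i=-\mathbb E\,\rho_{\nu_i}. \tag{14}
$$

Taking the scalar product with $\mathbf 1+\mathbf m$ removes the antisymmetric matrix $A$, and leaves

$$
\sum_im_i=-|\mathbf m|^2+\sum_i(1+m_i)\,r_i. \tag{15}
$$

Up to the non-linear remainder, the bias is minus the mean square of the $m_i$.

**The remainder.** The addition formula for $\tanh$ gives $\rho_{\nu+1}-\rho_\nu=\tau\tau_\nu\tau_{\nu+1}$. Summing, and using $\tau_j\le j\tau$, we find for integer $\nu\ge0$

$$
0\le\rho_\nu\le\tau^2\tau_\nu\binom\nu2,\qquad \rho_\nu\le\nu\,\tau\,\tau_\nu. \tag{16}
$$

Let $d_i$ be the number of negative couplings into $i$, so that $\nu_i\ge-d_i$. Since $\rho_\nu$ and $\tau_\nu$ are odd in $\nu$, Eq. (16) implies

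$$
-\rho_{\nu_i}\le B_i\,(1-\tau_{\nu_i}),\qquad B_i=\tau^2\binom{d_i}2\frac{\tau_{k_i}}{1+\tau_{k_i}}.
$$

Hence $(1+m_i)r_i\le B_i(1-m_i^2)\le B_i$. Averaging over the signs,

$$
\overline{(1+m_i)r_i}\le\tau^2\,\frac{k_i(k_i-1)}{8}\,\frac{\tau_{k_i}}{1+\tau_{k_i}}. \tag{17}
$$

**The mean square.** For any vector $\mathbf v$, expand $|\mathbf m-\mathbf v-A\mathbf v|^2\ge0$. Using Eq. (14) and $\mathbf v\cdot A\mathbf v=0$, we get

$$
|\mathbf m|^2\ge2\,\mathbf v\cdot(A\mathbf 1+\mathbf r)-|\mathbf v|^2-|A\mathbf v|^2. \tag{18}
$$

First take $v_i=A_{ij}/(1+\tau^2\ell_j/4)$ if $i$ is a leaf attached to $j$, and $v_i=0$ otherwise. Leaves have $r_i=0$, so the right-hand side equals $\sum_j\tau^2\ell_j/(4+\tau^2\ell_j)$. Together with Eqs. (15) and (17), and the fact that $\tanh\le1$, this proves Eq. (12). Before that last simplification, the bound reproduces the exact dimer value of Ref. [3].

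Next take $\mathbf v=A\mathbf 1$. Products of signs along distinct paths from a node are uncorrelated, so

$$
\overline{|\mathbf v|^2}=\frac{\tau^2}4\sum_ik_i,\qquad \overline{|A\mathbf v|^2}=\frac{\tau^4}{16}\sum_i(2k_i^2-k_i)\le\frac{\tau^2}8\sum_ik_i^2\tau_{k_i}.
$$

Moreover $2|v_ir_i|\le\tau^2k_i^2\tau_{k_i}$ by Eq. (16). Inserting these estimates and Eq. (17) into Eqs. (15) and (18) proves Eq. (13).

**Results.** If the degree distribution has a finite second moment, then $\langle k^2\tau_k\rangle\to0$ as $\beta\to0$, by dominated convergence. Equation (13) then gives an extensive bias towards inactivity above a temperature that does not grow with $N$. Hubs and short loops are allowed.

Equation (12) reaches all temperatures. Ref. [3] uses configuration models with degree distribution $P_\gamma(k)=k^{-\gamma}-(k+1)^{-\gamma}$, $k\ge1$. As $N\to\infty$ these have $\langle k\rangle=\zeta(\gamma)$ and $\langle k(k-1)\rangle=2[\zeta(\gamma-1)-\zeta(\gamma)]$. A given link of a node leads to a leaf with probability $(1-2^{-\gamma})/\zeta(\gamma)$, and $\ell/(4+\ell)\ge1/5$ for $\ell\ge1$. The bracket in Eq. (12) is therefore asymptotically at least

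$$
\frac{1-2^{-\gamma}}{5\,\zeta(\gamma)}-\frac{\zeta(\gamma-1)-\zeta(\gamma)}8. \tag{19}
$$

This expression increases with $\gamma$. It exceeds $0.005$ at $\gamma=2.6$, where $\zeta(2.6)\approx1.3055$ and $\zeta(1.6)\approx2.2858$.

*The bias towards inactivity thus holds at every temperature for all $\gamma\ge2.6$.* The range includes networks with a giant component, since $\langle k(k-1)\rangle/\langle k\rangle\approx1.5$ at $\gamma=2.6$. For $\gamma=4$, where the effect was observed, we obtain $\overline{\langle P\rangle}\le\frac12-0.079\tanh^2(\beta J/2)$ for large $N$.

### 5.2 Individual nodes at high temperature

On forests we can treat each node separately and allow arbitrary weights. Suppose that $\beta^2\sum_lw_{jl}^2\le1$ for all $j$, and let the initial states be independent fair coins. We show that for all $t\ge2$, and hence at stationarity,

$$
\overline{P_i(t)}\le\frac12-\frac{\beta^2}{240}\sum_jw_{ij}^2. \tag{20}
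$$

By the locality argument of Sec. 3.1, this also applies as $N\to\infty$ to random $k$-regular graphs with $T\ge J\sqrt k$.

Equation (3) makes sense for real offsets. Take $\omega_i$ uniform on $[-1,0]$, and in this subsection let $\mathbb E$ include the average over all offsets. Let $R_s$ be the derivative of the noise average of $y_i(t)$ with respect to the offset of node $i$ at the single time $t-s$. Then Eq. (4) reads

$$
\overline{P_i(t)}-\tfrac12=\tfrac12\sum_{s=1}^t\mathbb E\,R_s. \tag{21}
$$

**Long time lags.** We use the influence matrix $C_{jl}=\beta w_{jl}/4$ and its spectral norm, in the spirit of Ref. [14]. After rooting each tree, $C$ is the sum of its parent-to-child part and the transpose of that part. The rows of this part have disjoint supports and norm at most $1/4$. Hence $\|C\|\le1/2$.

Suppose a function of $\mathbf x(t)$ has Lipschitz constant $\lambda_j$ in coordinate $j$. Its conditional mean given $\mathbf x(t-1)$ is affine in each $\Phi(u_j)$, with slope at most $\lambda_j$ in modulus, and $\Phi'\le\beta/4$. By iteration, its conditional mean given $\mathbf x(t-s)$ has Lipschitz constants $C^s\boldsymbol\lambda$. So $|R_s|\le(C^s)_{ii}$, which vanishes for odd $s$, and

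$$
\sum_{s>2}|R_s|\le(C^2)_{ii}\sum_{r\ge1}4^{-r}=\tfrac13(C^2)_{ii}. \tag{22}
$$

**Size of the fields.** For a fixed vector $\mathbf v$ we claim that

$$
\mathbb E\,(\mathbf v\cdot\mathbf x(t))^2\le\tfrac43|\mathbf v|^2. \tag{23}
$$

The mean vanishes by the symmetry $(y,\omega)\to(1-y,-1-\omega)$. For the variance, recall that a function of independent variables, which varies by at most $\delta_j$ with variable $j$, has variance at most $\frac14\sum_j\delta_j^2$ [15].

Set $\lambda_j=|v_j|$, and reveal first the offsets and then the states one time-step at a time. The offsets contribute at most $\frac14|\sum_{s\ge0}C^s\boldsymbol\lambda|^2\le|\mathbf v|^2$ to the variance. The states contribute at most $\frac14\sum_{s\ge0}|C^s\boldsymbol\lambda|^2\le|\mathbf v|^2/3$. This proves Eq. (23).

**The shortest feedback loop.** Adjacent nodes have $\chi_i\chi_j=-1$, so differentiation gives

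$$
\mathbb E\,R_2=-\sum_jw_{ij}^2\;\mathbb E\big[\Phi'(u_j(t-2))\,\Phi'(\tilde u_{ij})\big].
$$

Here $\tilde u_{ij}$ is $u_i(t-1)$ with $y_j$ replaced by an independent uniform variable on $[0,1]$. The resulting $x_j$ has second moment $1/3$.

Equation (23) gives $\beta^2\mathbb E\,u_j^2\le4/3$. With the triangle and Cauchy–Schwarz inequalities it also gives $\beta^2\mathbb E\,\tilde u_{ij}^2\le5/3$. Since $\Phi'(u)\ge\frac\beta4e^{-\beta^2u^2/4}$, Jensen's inequality yields $\mathbb E\,R_2\le-e^{-3/4}(C^2)_{ii}$. Equation (20) now follows from Eqs. (21) and (22), because $(e^{-3/4}-\frac13)/32>1/240$.

## 6. Networks with reversed bias

We now show that the graph cannot be arbitrary in Eq. (8), and that the temperature cannot be arbitrary in Eq. (20). In both examples the signs remain independent and uniform. Only the graph and the weights are chosen.

The dynamics depends only on $\beta\mathbf J$, so the examples can be rescaled to any temperature. Taking many disjoint copies makes the reversed bias a property of typical large samples, by the law of large numbers.

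### 6.1 An antisymmetric tree biased towards activity

Fix a large integer $K$. A *hub with parameters* $(L,\sigma,M)$ is a node that carries:

- $M$ leaves of weight $2L\sigma/\sqrt M$, which we call its own leaves;
- $K$ legs, each a path of two links, with weight $32L/K$ next to the hub and weight $L/K$ on the outer link.

Our tree has a hub $g$ with parameters $(1,\sigma,K^3)$ and a hub $c$ with parameters $(K,\sigma',K)$, joined by a link of weight $20$. Two further leaves, labelled $1$ and $2$, are attached to $g$ with weights $21$ and $10$. We set $\beta=K^2$.

Let $Z=K^{-3/2}\sum_l\epsilon_{gl}$, where $l$ runs over the own leaves of $g$. Each of them has $m_l=-\epsilon_{gl}\tanh(\sigma\sqrt K)P_g$ exactly. There are only $5K+4$ other nodes, so

$$
K^{-3/2}\sum_i\overline{m_i}=-\overline{Z\,P_g}+o(1)\qquad(K\to\infty). \tag{24}
$$

The bias is therefore reversed if an excess of excitatory inputs makes $g$ *less* active.

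The intuition is as follows. The legs make a hub fire at every second update, so $c$ acts as a clock. The weights are tuned so that $Z$ affects the outcome in only one relevant situation, in which $g$ fires against an inhibiting clock. After such a firing, $g$ tends to remain in step with its inhibitor, and it loses more firings than it has gained.

In Appendix A we prove that

$$
\lim_{\sigma\to0}\,\lim_{\sigma'\to0}\,\lim_{K\to\infty}\overline{Z\,P_g}=\frac18\int z\,\frac{161+15\,G(z)}{430+42\,G(z)}\,\mathrm dG(z), \tag{25}
$$

where $G$ is the standard normal distribution function. The fraction decreases strictly with $z$, since $15\cdot430<42\cdot161$. The integral is therefore negative. Choosing $\sigma$, then $\sigma'$, then $K$, we obtain *a finite antisymmetric tree with $\overline{\langle P\rangle}>1/2$.*

### 6.2 A symmetric network biased towards inactivity

By Eq. (8), such a network must contain odd loops. Ours has parameters $R$, $M$ and $L$, and consists of four parts.

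- A node $0$ carries $R$ leaves of weight $L^3$.
- Two triangles have all six of their nodes linked to $0$. The twelve weights are $L^2$ times fixed, rationally independent numbers. These lie in $(1,1.1)$ for the links to $0$, and in $(2,3)$ for the links within a triangle. One node of the first triangle is labelled $2$, and one of the second is labelled $3$.
- A node $1$ is linked to $0$ with weight $L$, and to nodes $2$ and $3$ with weight $3L$. Nodes $2$ and $3$ are linked with weight $L-M/2$.
- Each of $M$ probe nodes is linked to nodes $1$, $2$ and $3$, with weights $1$, $2$ and $4$.

For some signs both triangles oscillate with period two, and the probes then select their relative phase. Appendix B shows that this selection lowers the activation of the probes. Taking $R$, $M$, $L$ and $\beta$ large, in this order, gives *a finite symmetric network with $\overline{\langle P\rangle}<1/2$.*

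## 7. Summary and discussion

We have determined the sign of the bias induced by bi-directional links for broad classes of networks. The table summarises the results for the stationary state, averaged over the signs of the couplings.

| Quantity and class of graphs | Symmetric | Antisymmetric |
|---|---|---|
| Mean local field, any graph | positive at all $T$ | negative at all $T$ |
| Activation, forests | above $1/2$ at all $T$, also on bipartite graphs | below $1/2$ at high $T$; can be reversed at low $T$ |
| Activation, $\pm J$ ensemble $P_\gamma$ | above $1/2$ at all $T$, in the sense of Eq. (6) | below $1/2$ at all $T$ for $\gamma\ge2.6$ |
| Activation, any graph | can be reversed | can be reversed |

The observations of Ref. [3] are thus theorems for the ensemble in which they were made. As a general law, the effect belongs to the local fields. Passing from fields to activations involves a saturating non-linearity, which can change the sign of the average.

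Our results leave two questions open. The reversed examples use link-dependent weights, so they do not decide whether a reversal can occur with $\pm J$ couplings. In particular, we have not settled antisymmetric random regular graphs at low temperature. For symmetric random graphs with a giant component, Eq. (6) takes $N\to\infty$ before $t\to\infty$, and we have not treated the opposite order.

## Appendix A. Stationary state of the antisymmetric tree

We derive Eq. (25). A tree is bipartite, so we may follow $c$ at odd times and $g$ at even times. We call an update of $c$ followed by an update of $g$ a *round*. A hub *fires* in a round if it is active. Fields on a hub are measured in units of its parameter $L$.

**The limit $K\to\infty$.** Every non-zero field on a node other than a hub has $\beta|h|$ at least of order $\sqrt K$, and there are $O(K^3)$ nodes. Up to a probability that vanishes, all these nodes therefore follow the sign of their field during a round. They are fair coins when the field is zero.

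For a given leg, let $\epsilon$ be the sign of the coupling from the inner node to the hub, and $\epsilon'$ that from the outer node to the inner one. The legs exert the field $F=\frac{32}K\sum\epsilon\,n_{\rm inner}$, which lies in $[-32,32]$. There are two cases.

*The hub has just fired.* Each inner node then takes the value $(1-\epsilon)/2$, so the next leg field is $-16+o(1)$. The own leaves exert the field $\sigma(Z-\sqrt M)\to-\infty$, and the hub does not fire.

*The hub has not fired.* The inner nodes are then independently active with probabilities $\frac12+\frac14\epsilon'-\frac14n_{\rm inner}$, where $n_{\rm inner}$ is the value in the previous round. The next leg field has mean $\frac8K\sum\epsilon(2+\epsilon')-F/4$ and variance $O(1/K)$. The own leaves are fair coins. They exert the field $\sigma(Z+\eta)$, where $\eta$ is drawn afresh in each round and is asymptotically standard normal.

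For hub $c$ the same statements hold with $\sigma'$, and with the analogous sum $Z'$ in place of $Z$.

As $K\to\infty$, the averages of $\epsilon$ and $\epsilon\epsilon'$ over the legs tend to zero, and $Z,Z'$ tend in distribution to independent standard normal variables. By Skorokhod's representation we may take this convergence to be almost sure. The thermal noise on the hubs vanishes in the limit, and so does the field of $g$ on $c$.

Uniformly in the microscopic state, one round of the variables $(n_c,F_c,n_g,F_g)$ therefore converges to the rule

$$
(n,F)\to\begin{cases}(0,\,-16)&\text{if } n=1,\\[2pt] \big(\Theta(-F/4+I+\sigma(Z+\eta)),\,-F/4\big)&\text{if } n=0.\end{cases} \tag{A.1}
$$

The input is $I=0$ for $c$. For $g$ it is

$$
I=20\,\epsilon_{gc}n_c+21\,\epsilon_{g1}n_1+10\,\epsilon_{g2}n_2,
$$

where $n_1$ and $n_2$ are fresh fair coins.

The rule (A.1) is a continuous Markov kernel on a compact space. Every limit point of the stationary distributions is thus invariant under it. The invariant distribution is unique: from any state, with probability bounded below, both hubs are silent in one round and fire in the next, after which the state is $(0,-16,0,-16)$.

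Hence $P_g$ converges to its value under (A.1). The same is true of $\overline{ZP_g}$, because $\overline{Z^2}=1$ gives uniform integrability. The two remaining limits can be taken at fixed $Z$ and $Z'$, by dominated convergence.

Define the *age* $a$ of a hub at an update as the number of silent rounds since it last fired. Under (A.1), a hub never fires at age $0$. At age $a\ge1$ and given $I$, it fires with probability

$$
G\Big(Z+\frac{\psi(a)+I}{\sigma}\Big),\qquad\psi(a)=-16\,(-1/4)^a. \tag{A.2}
$$

A firing at age $a$ ends a gap of $a+1$ rounds.

**The limit $\sigma'\to0$.** Hub $c$ fires at age $1$ with probability tending to one, and at every odd age with probability at least $G(Z')$. Its mean gap therefore tends to $2$. It never fires twice in a row, so on any fixed window it alternates with probability tending to one.

At fixed $\sigma$ and $Z$, hub $g$ forgets its past at a rate that does not depend on $c$. Indeed $F$ and $I$ are bounded, so with fixed positive probability the noise $\eta$ alone forces a silent round followed by a firing. Hence $P_g$ converges to the firing rate $Q_\sigma$ of $g$ under a strictly alternating $n_c$.

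Call a round *on* if $n_c=1$ and *off* otherwise. After $g$ fires in an on-round, let $\mu_1$ be the mean gap and $\alpha_1$ the probability that the next firing is in an off-round. Define $\mu_0$ and $\alpha_0$ in the same way with on and off exchanged. The types of successive firings form a two-state Markov chain, so

$$
\frac1{Q_\sigma}=\frac{\alpha_0\mu_1+\alpha_1\mu_0}{\alpha_0+\alpha_1}. \tag{A.3}
$$

Note that odd ages fall in rounds of the same type as the last firing.

**The limit $\sigma\to0$.** Now $g$ fires if $\psi(a)+I>0$, and fires with probability $q=G(Z)$ if $\psi(a)+I=0$. We have $\psi(1)=4$, $\psi(2)=-1$ and $0<|\psi(a)|<1$ for $a\ge3$. The input is an integer with $|I|\le1$ or $|I|\ge9$. A tie therefore requires $a=2$ and $I=1$, which is possible only if $\epsilon_{gc}=-1$ and $\epsilon_{g1}=1$. We go through the eight values of $(\epsilon_{gc},\epsilon_{g1},\epsilon_{g2})$.

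*At least one sign is positive.* In one of any two successive rounds, $I\ge10$ has probability at least $1/4$. The gaps then have geometric tails uniformly in $\sigma$, and the four quantities in Eq. (A.3) converge to their values under the limiting rule.

- For $(+,+,+)$ both mean gaps tend to $2$, so $Q_\sigma\to1/2$.
- For mixed signs, $\alpha_0+\alpha_1$ has a positive limit. If $\epsilon_{gc}=1$, a negative leaf can block an off-round firing at age $1$, after which the clock can trigger a firing at age $2$. If $\epsilon_{gc}=-1$, the clock can block an on-round firing at age $1$, after which a positive leaf can trigger a firing at age $2$. So Eq. (A.3) passes to the limit, and the limit is independent of $Z$ unless ties occur.
- For $(-,+,+)$ ties can occur, but $\alpha_0\to0$ and $\mu_0\to2$. Again $Q_\sigma\to1/2$.

*All signs are negative.* In on-rounds the firing probability is at most $\delta=G(Z-16/\sigma)$. After an off-round firing, the firing probability at odd ages is at least $G(Z)/4$ and tends to $1/4$. So $\mu_0\to8$ and $\alpha_0\le\delta\mu_0$.

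After an on-round firing, the firing probability at even ages is at least $G(Z-1)/4$ once $|\psi(a)|\le\sigma$. So $\mu_1=O(\ln(1/\sigma))$ and $1-\alpha_1\le\delta\mu_1$. Since $\delta\mu_1\to0$, Eq. (A.3) gives $Q_\sigma\to1/8$.

*The remaining case $(-,+,-)$.* In off-rounds the limiting firing probability is $3/4$ at odd ages and $1/2$ at even ages $a\ge2$. In on-rounds it is $1/4$, except at age $2$, where it is $q/4$. Summing geometric series,

$$
\alpha_1=\frac{3/8}{1-3/8}=\frac35,\qquad \mu_1=1+\frac{7/4}{1-3/8}=\frac{19}5 .
$$

After an off-round firing, age $3$ is reached with probability $S=(4-q)/16$, and

$$
\alpha_0=\frac q{16}+\frac S{13}=\frac{1+3q}{52},\qquad \mu_0=\frac94+\frac{20\,S}{13}=\frac{137-5q}{52}.
$$

Equation (A.3) then gives $Q_\sigma\to(161+15q)/(430+42q)$.

In the other seven cases the limit does not depend on $Z$, so they contribute nothing to $\overline{ZP_g}$. This proves Eq. (25).

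## Appendix B. Low-temperature state of the symmetric network

As $\beta\to\infty$, the distribution (7) concentrates on the maximisers $(\mathbf n,\mathbf n')$ of $\mathcal H$. There are finitely many sign configurations, so it suffices to show that $\sum_i\overline{m_i}<0$ in this limit.

In a maximiser, a probe with fields $h$ and $h'$ in the two states contributes $h_++h'_+$ to $\mathcal H$, where $h_+=\max(h,0)$. Its value of $m$ is $(\operatorname{sgn}h+\operatorname{sgn}h')/2$, averaged over maximisers. If the states of nodes $1,2,3$ are fixed independently of the probe signs, up to the exchange $\mathbf n\leftrightarrow\mathbf n'$, the probes therefore have zero average bias.

For fixed $R$ and $M$ and large $L$, we can maximise $\mathcal H$ order by order in $L$.

**Order $L^3$.** If some leaf of node $0$ has a positive coupling, then $n_0=n_0'=1$. The opposite event has probability $2^{-R}$. On that event we bound $|\sum_{\rm probes}m|$ by the sum of $|\sum_{\rm probes}\operatorname{sgn}h|$ over the eight patterns of $(n_1,n_2,n_3)$. The average of this sum is at most $8\sqrt M$. From now on we assume $n_0=n_0'=1$.

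**Order $L^2$.** By rational independence, the contribution of a triangle determines every $n_j+n_j'$ and every $n_jn_l'+n_j'n_l$ in it. It therefore also determines every product $(n_j-n_j')(n_l-n_l')$. So the maximiser is unique up to the exchange $\mathbf n\leftrightarrow\mathbf n'$ within that triangle.

Each of nodes $2$ and $3$ is thus either constant or oscillates with a free phase. Oscillation has probability at least $2^{-6}$. Indeed, if the links to $0$ are positive and the internal links negative, the maximiser has all three nodes active in one state and none in the other.

**Order $L$.** The field on node $1$ lies in $\pm L+3L\mathbb Z$ and cannot vanish, so node $1$ is determined by nodes $2$ and $3$. A choice remains only if both oscillate. They may then have opposite phases (state I) or equal phases (state II). Leaving out the probes,

$$
\mathcal H_{\rm I}-\mathcal H_{\rm II}=(J_{10}+J_{12})_++(J_{10}+J_{13})_+-(J_{10}+J_{12}+J_{13})_+-(J_{10})_++J_{23}.
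$$

The first four terms sum to $0$, $2L$ or $-L$. The value $-L$ occurs exactly when $(J_{10},J_{12},J_{13})=\pm(L,-3L,-3L)$. The probes matter only in these two cases, and only if $J_{23}>0$. The difference is then $-M/2$.

**Selection by the probes.** For $(L,-3L,-3L)$, nodes $1,2,3$ show the patterns $010,001$ in state I and $000,111$ in state II. The mean contribution of a probe to $\mathcal H$ is $3$ in state I and $2$ in state II. State I is therefore selected with probability tending to one. By the Cauchy–Schwarz inequality, the average of $\sum_{\rm probes}m$ is $o(\sqrt M)$.

For $(-L,3L,3L)$, the patterns are $110,101$ in state I and $100,011$ in state II. A probe with signs $e_1,e_2,e_3$ contributes $\frac12+X$ to $\mathcal H_{\rm I}-\mathcal H_{\rm II}$, and has $m_{\rm I}-m_{\rm II}=Y$, where

$$
X=\tfrac12(e_1+e_1e_2+e_1e_3-2e_2e_3),\qquad Y=\tfrac12(e_2-e_1).
$$

The constants $\frac12$ cancel the term $-M/2$. State I is thus selected if $\sum X>0$ and state II if $\sum X<0$, and equality has vanishing probability. Both $X$ and $Y$ have mean zero, with $\overline{X^2}=7/4$ and $\overline{XY}=-1/4$. Since $m_{\rm II}$ also has mean zero, the central limit theorem gives

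$$
\overline{\sum_{\rm probes}m}=\sqrt M\left[\frac{\overline{XY}}{\big(2\pi\,\overline{X^2}\big)^{1/2}}+o(1)\right]=-\sqrt M\left[\frac1{\sqrt{56\pi}}+o(1)\right].
$$

This last case has probability at least $\frac12\cdot2^{-12}\cdot2^{-4}=2^{-17}$. There are $R+8$ nodes other than the probes, so altogether

$$
\sum_i\overline{m_i}\le R+8+\sqrt M\left[8\cdot2^{-R}-\frac{2^{-17}}{\sqrt{56\pi}}+o(1)\right].
$$

The right-hand side is negative if first $R$ and then $M$ are taken large enough. This proves the claim of Sec. 6.2.
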